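\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[An elementary proof of the spectral estimate]{An elementary proof of the
spectral estimate on surfaces with hyperbolic ends, and of its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deleporte and Rouveyrol showed that thick subsets of a surface with hyperbolic
ends satisfy a spectral estimate, and that thickness is necessary whenever the
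Ricci curvature is bounded from below. We give short proofs of both theorems
from textbook material. For the first, the Logunov--Malinnikova theorem is
replaced by the subharmonicity of $\log|F|$ in one complex variable, funnels and
cusps are treated together by averaging, and the compact core takes one
integration by parts. For the second, neither pointwise heat kernel bounds nor
an observability inequality are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Main results}

\subsubsection{Setting and statements}

Let $(M,g)$ be a smooth, complete Riemannian manifold without boundary, and let
$\Delta\le 0$ be its self-adjoint Laplace--Beltrami operator. We write
$B_z(R)$ for open geodesic balls and
$\Pi_\Lambda=\one_{[0,\Lambda]}(\sqrt{-\Delta})$ for spectral projectors. A Borel
set $\omega\subset M$ satisfies the \emph{spectral estimate} if, for some $C>0$,
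\begin{equation}\label{spec}\tag{Spec}
\|f\|_{L^2(M)}\le Ce^{C\Lambda}\|f\|_{L^2(\omega)}
\qquad\text{for all }\Lambda>0,\ f\in\Ran\Pi_\Lambda .
\end{equation}
It is \emph{thick} if, for some $R,\delta>0$,
\begin{equation}\label{thick}\tag{Thick}
\vol(\omega\cap B_z(R))\ge\delta\vol(B_z(R))\qquad\text{for all }z\in M.
\end{equation}
The purpose of this article is to give simple proofs of the two main theorems of
Deleporte and Rouveyrol \cite{DR}.

\begin{theorem}[{\cite[Theorem 1]{DR}}]\label{thm:suff}
On a surface with hyperbolic ends, every thick Borel set satisfies \eqref{spec}.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{DR}}]\label{thm:nec}
On a complete manifold of any dimension with Ricci curvature bounded from below,
every Borel set which satisfies \eqref{spec} is thick.
\end{theorem}

They are proved in Sections \ref{sec:suff} and \ref{sec:nec}, which can be read
independently.

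\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}
\item Both statements have the same strength as in \cite{DR}. In particular,
$\omega$ is only measurable, cusps are allowed, and the metric on the compact
core is an arbitrary smooth one.
\item If $M$ is a complete surface of constant curvature $-1$, geometrically
finite or not, the proof of Lemma \ref{lem:ends} applies at every point of $M$.
It then gives \eqref{spec} directly, with a constant depending only on
$(R,\delta)$. This is a special case of the theorem of \cite{DLR}.
\item In our proof of Theorem \ref{thm:nec}, curvature enters only through the
volume bound \eqref{doubling}.
\end{enumerate}

\subsubsection{Hyperbolic ends}

Let $\HH=\{x+iy:y>0\}$ carry the metric $y^{-2}(dx^2+dy^2)$, so that
$\Delta_\HH=y^2(\partial_x^2+\partial_y^2)$. Its geodesic balls are Euclidean
discs, and we denote by $V(r)$ the volume of a ball of radius $r$. A
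\emph{funnel} is the quotient of $\{x<0\}\subset\HH$ by $z\mapsto e^lz$, with
$l>0$. A \emph{cusp} is the quotient of $\{y>y_0\}$ by $z\mapsto z+1$, with
$y_0>0$.

\begin{definition}
A \emph{surface with hyperbolic ends} is a complete, connected, non-compact
smooth Riemannian surface $M$ containing a compact set $K$, the \emph{core},
such that $M\setminus K$ has finitely many components, each isometric to a
funnel or a cusp.
\end{definition}

This is the setting of \cite{DR}. All we shall use about an end is that it is an
open subset of a quotient $\Gamma\backslash\HH$, where $\Gamma$ is a discrete
group of isometries acting freely.

\subsection{Context}

\subsubsection{Spectral estimates and earlier proofs}

On $\R^d$, the role of thick sets was discovered by Logvinenko and Sereda
\cite{LS} and Kacnel'son \cite{Kac}, and sharp constants are due to Kovrijkine
\cite{Kov}. On compact manifolds, \eqref{spec} comes from the work of Lebeau and
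Robbiano \cite{LR} and Jerison and Lebeau \cite{JL} for open sets. Burq and
Moyano \cite{BM} extended it to sets of positive measure, using the deep theorem
of Logunov and Malinnikova \cite{LM} on propagation of smallness for gradients.
Rouveyrol \cite{Rou} carried this method over to $\HH$.

We know of two earlier proofs of Theorem \ref{thm:suff}, and both rest on
\cite{LM}. The original one \cite{DR} applies it on coverings of the funnels and
of the cusps by balls, then reaches the core through interior and boundary
interpolation inequalities of Carleman type. Deleporte, Lagac\'e and Rouveyrol
\cite{DLR} apply it in harmonic coordinates on local covers. They obtain a
uniform estimate on all manifolds of bounded sectional curvature, a more general
result which we do not recover.

In \cite{DR}, Theorem \ref{thm:nec} is proved along the lines of \cite{WWZZ}:
\eqref{spec} implies observability of the heat equation, which is tested on the
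heat kernel by means of two-sided Gaussian bounds.

\subsubsection{About the tools used here}

The techniques we combine are known. Estimating an analytic function from a
measurable set by a Poisson integral and Jensen's inequality is the classical
approach to the Logvinenko--Sereda theorem, see \cite{HJ}. Analyticity was used
for spectral estimates with variable coefficients by Apraiz and Escauriaza
\cite{AE} and by Lebeau and Moyano \cite{LeMo}. The passage from $\HH$ to $\R^3$
in \eqref{cyl} is the identity behind toroidal harmonics. The unfolding formula
\eqref{unfold} is standard for automorphic kernels, and a comparison of preimage
counts similar to \eqref{count} appears in \cite[Section 2]{DLR}.

The treatment of the core is a stripped-down version of the global Carleman
argument of Boyer, Hubert and Le Rousseau \cite[Section 2]{BHL}, see also
\cite[Appendix A]{LL}. Critical points of the weight are displaced as in
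Fursikov and Imanuvilov \cite{FI}. Finally, Section \ref{sec:nec} uses the
Davies--Gaffney energy estimate \cite{Dav}. Such $L^2$ Gaussian estimates were
already used by Miller \cite{Mil} to bound spectral constants from below.

\subsection{Strategy of proof}

The theorem of Logunov and Malinnikova is designed for non-analytic
coefficients. In Theorem \ref{thm:suff}, however, the two difficulties can be
kept apart. The rough set $\omega$ needs to be used only in the ends, where the
metric is explicit. The non-analytic core can then be observed from the whole of
the ends.

In an end, $f\in\Ran\Pi_\Lambda$ is locally, up to a factor $y^{1/2}$, the
restriction to a plane of an ordinary harmonic function on $\R^3$. We deduce a
bound for the value of $f$ at the \emph{centre} of a ball (Lemma
\ref{lem:ball}). Being pointwise, this bound can simply be integrated over the
centre (Lemma \ref{lem:ends}). No covering is needed, and the shrinking of the
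cusps is accounted for by Fubini's theorem. For the core, we exhibit a vector
field with non-negative divergence on $[0,1]\times M$ and compare its fluxes
through the two boundary components (Lemma \ref{lem:core}).

For Theorem \ref{thm:nec}, we let a bump function evolve under the heat flow for
unit time. The result is bounded by $1$ and is almost localized in both space
and frequency, so \eqref{spec} forces $\omega$ to have some volume nearby.

The textbook facts we rely on are listed in Appendix \ref{app}.

\subsection*{Notation}

We abbreviate $\|\cdot\|_{L^2(M)}$ to $\|\cdot\|$. Integrals are Riemannian unless
another measure is displayed. The positive constants $c,C$, and those implicit
in $\lesssim$, may change from line to line but never depend on $f$ or
$\Lambda$. Since $\Pi_\Lambda$ commutes with complex conjugation, we take $f$
real. The extensions $w(t,\cdot)$ of $f$ used below are power series in $t$ which
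converge in the domain of every power of $\Delta$. They are therefore smooth on
$\R\times M$, by elliptic regularity.

\section{Thickness implies the spectral estimate}\label{sec:suff}

\subsection{Two estimates for propagation of smallness}

The first estimate takes place in a ball of $\HH$.

\begin{lemma}\label{lem:ball}
Given $r,m>0$, there are $C>0$ and $\alpha\in(0,1)$ with the following property.
Let $z\in\HH$, let $Q=(-1,1)\times B_z(r+1)$, and let $w\in L^2(Q)$ be a smooth
solution of $(\partial_t^2+\Delta_\HH+\frac14)w=0$. Then for every Borel set
$E\subset B_z(r)$ with $\vol(E)\ge m$,
\[
|w(0,z)|\le C\,\|w(0,\cdot)\|_{L^2(E)}^{\alpha}\,\|w\|_{L^2(Q)}^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
After an isometry, $z=i$. Constants in this proof depend only on $r$ and $m$.
Both $y$ and $1/y$ are bounded on $Q$, so hyperbolic and Euclidean measures are
comparable. We write $|\cdot|$ for Euclidean area.

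Regard $(x,y,t)$ as cylindrical coordinates on $\R^3$, with radius $y$ and angle
$t$. The function $W=y^{-1/2}w$ satisfies
\begin{equation}\label{cyl}
\Delta_{\R^3}W=\Big(\partial_x^2+\partial_y^2+\frac1y\partial_y
+\frac1{y^2}\partial_t^2\Big)W
=y^{-5/2}\Big(\partial_t^2+\Delta_\HH+\frac14\Big)w=0 .
\end{equation}
Thus $W$ is harmonic in a fixed neighbourhood of the closure of the flat disc
$B=B_i(r)\subset\{t=0\}$. Write
$B=\{i+s\ell(\theta)e^{i\theta}:0\le s<1,\ 0\le\theta<2\pi\}$ and set
\[
F=W|_{t=0},\qquad F_\theta(s)=F(i+s\ell(\theta)e^{i\theta}).
\]
By Fact \ref{f:harm}, $|F_\theta^{(k)}|\le C_1^{k+1}k!\,\|w\|_{L^2(Q)}$ on $[0,1]$
for all $k$ and $\theta$. Summing Taylor series, $F_\theta$ extends
holomorphically to the $\frac1{2C_1}$-neighbourhood $U$ of $[0,1]$ in
$\mathbb C$, where it is bounded by $2C_1\|w\|_{L^2(Q)}$. We may assume that
$F(i)\ne0$ and, by homogeneity, that this bound equals $1$. Then
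$\log|F_\theta|\le0$ on $U$, and we must show that
$|F(i)|\lesssim\|F\|_{L^2(E)}^\alpha$.

For $\eps>0$, consider
\[
\sigma(\zeta)=\frac{\cosh\eps-\cos\zeta}{\cosh\eps+1}.
\]
This function vanishes at $i\eps$. On $[0,\pi]$ it increases from
$\eta=\tanh^2(\eps/2)$ to $1$, with $\sigma'\le1$. It maps the strip
$0\le\operatorname{Im}\zeta\le2\eps$ into an $O(\eps)$-neighbourhood of $[0,1]$.
Fix $\eps=\eps(r,m)$ so small that this neighbourhood lies in $U$ and that
$\eta^2|B|\le|E|/2$. We apply Fact \ref{f:strip} to $F_\theta\circ\sigma$. As the
integrand is non-positive,
\[
\log|F(i)|\le\int_\R\frac{\log|F_\theta(\sigma(\xi))|}
{4\eps\cosh(\frac{\pi\xi}{2\eps})}\,d\xi
\le c\int_0^\pi\log|F_\theta(\sigma(\xi))|\,\sigma'(\xi)\,d\xi
=c\int_\eta^1\log|F_\theta(s)|\,ds .
\]
The set $E'=E\cap\{s\ge\eta\}$ has area $|E'|\ge|E|/2\gtrsim1$, and
$dx\,dy=s\ell(\theta)^2\,ds\,d\theta\lesssim ds\,d\theta$. Integrating in $\theta$
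and using the sign of $\log|F|$ again, we find $\alpha=\alpha(r,m)\in(0,1)$ such
that
\[
\log|F(i)|\le\frac{\alpha}{|E'|}\int_{E'}\log|F|\,dx\,dy
\le\frac\alpha2\log\Big(\frac1{|E'|}\int_{E'}|F|^2\,dx\,dy\Big),
\]
the last step being Jensen's inequality. This is the required bound.
\end{proof}

The second estimate allows us to discard a compact set. It requires no
assumption on the curvature.

\begin{lemma}\label{lem:core}
Let $M$ be a complete, connected, non-compact surface and let $K'\subset M$ be
compact. Then $M\setminus K'$ satisfies \eqref{spec}.
\end{lemma}

\begin{proof}
We denote by $D$, $D^2$ and $L=\partial_t^2+\Delta$ the gradient, Hessian and
Laplacian of the product $[0,1]\times M$, and by $\nabla$ the gradient of $M$.

\smallskip
\emph{Step 1: the weight.} Choose an open ball $O$ strictly containing $K'$. A
Morse function on $M$ has finitely many critical points in $O$, and a
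diffeomorphism supported in $O$ moves them into $O\setminus K'$ (Fact
\ref{f:morse}). After multiplying by a cutoff and adding a constant, we obtain a
smooth function $a\ge1$, constant outside a compact set, with $\nabla a\neq0$ on
$K'$. Take $\chi\in C_c^\infty(\{\nabla a\ne0\})$ with $0\le\chi\le1$ and $\chi=1$
on $K'$, and set
\[
\psi(t,z)=a(z)(1-t)(1+t\chi(z))\ge0,\qquad\text{so that}\quad
\partial_t\psi=-a\,(1-\chi+2t\chi).
\]
If $\partial_t\psi=0$, then $t=0$ and $\chi=1$, hence $\nabla\psi=\nabla a\ne0$.
Outside a compact set, $\psi$ is a constant multiple of $1-t$. Therefore
$\inf|D\psi|>0$, and $\psi$ is bounded together with all its derivatives.

Let $b=1+\sup|D^2\psi|$, $\varphi=e^{\mu\psi}-1$ and $h=b\mu e^{\mu\psi}$, where
$\mu\ge1$. We have
$D^2\varphi=\mu e^{\mu\psi}(D^2\psi+\mu\,d\psi\otimes d\psi)$. Fixing $\mu$ large
enough, we get for every tangent vector $\xi$
\begin{equation}\label{convex}
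\begin{aligned}
D^2\varphi(\xi,\xi)+h|\xi|^2&\ge|\xi|^2,\\
D^2\varphi(D\varphi,D\varphi)-h|D\varphi|^2
&\ge\mu e^{\mu\psi}(\mu|D\psi|^2-2b)|D\varphi|^2\ge1 .
\end{aligned}
\end{equation}

\emph{Step 2: the vector field.} For $f\in\Ran\Pi_\Lambda$ and $\tau>0$, put
\[
w=\frac{\sinh(t\sqrt{-\Delta})}{\sqrt{-\Delta}}f,\qquad v=e^{\tau\varphi}w,\qquad
Y=2D\varphi\cdot Dv+(L\varphi)v .
\]
The equation $Lw=0$ reads $Lv+\tau^2|D\varphi|^2v=\tau Y$. With $q=L\varphi+2h$,
define
\[
J=(2D\varphi\cdot Dv+qv)\,Dv+\big(\tau^2|D\varphi|^2v^2-|Dv|^2\big)D\varphi .
\]
In the divergence of $J$, the terms $\pm2D^2v(D\varphi,Dv)$ cancel, which leaves
\begin{align*}
\Div J={}&(Y+2hv)\big(Lv+\tau^2|D\varphi|^2v\big)+v\,Dq\cdot Dv\\
&+2\big(D^2\varphi(Dv,Dv)+h|Dv|^2\big)
+2\tau^2\big(D^2\varphi(D\varphi,D\varphi)-h|D\varphi|^2\big)v^2 .
\end{align*}
The first product equals $\tau Y(Y+2hv)\ge-\tau h^2v^2$. By \eqref{convex},
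\[
\Div J\ge2|Dv|^2+(2\tau^2-C\tau)v^2-C|v||Dv|\ge0
\]
for all $\tau\ge\tau_0$, where $\tau_0$ is independent of $f$ and $\Lambda$.
Integrate this against Lipschitz cutoffs $\rho_n(z)\uparrow1$ with compact
support and $|\nabla\rho_n|\le1/n$, which exist by completeness. Since $J(t,\cdot)$
is bounded in $L^1(M)$, we obtain in the limit
\begin{equation}\label{flux}
-\int_MJ^t(1,\cdot)\le-\int_MJ^t(0,\cdot),\qquad J^t=J\cdot\partial_t .
\end{equation}

\emph{Step 3: the two fluxes.} At $t=0$ we have $v=0$ and
$Dv=e^{\tau\varphi}f\,\partial_t$, so
$J^t=(\partial_t\varphi)e^{2\tau\varphi}f^2$. This vanishes on $K'$, where
$\chi=1$. The right-hand side of \eqref{flux} is thus at most
$Ce^{C\tau}\|f\|^2_{L^2(M\setminus K')}$.

At $t=1$ we have $\varphi=0$, $v=w$, $\nabla v=\nabla w$ and
$D\varphi=-\nu\partial_t$, where $\nu=\mu a(1+\chi)\in[1,C]$. Hence
\[
-J^t=\nu(\partial_tv)^2-qw\,\partial_tv+\tau^2\nu^3w^2-\nu|\nabla w|^2
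\ge(\tau^2-C)w^2-C|\nabla w|^2 .
\]
Since $w(1)\in\Ran\Pi_\Lambda$, we have $\|\nabla w(1)\|\le\Lambda\|w(1)\|$, and
\eqref{flux} yields
\[
(\tau^2-C-C\Lambda^2)\,\|w(1)\|^2\le Ce^{C\tau}\|f\|^2_{L^2(M\setminus K')} .
\]
Finally $\|w(1)\|\ge\|f\|$, because $\sinh\lambda\ge\lambda$ for $\lambda\ge0$. It
remains to take for $\tau$ a large fixed multiple of $1+\Lambda$.
\end{proof}

\subsection{Averaging over funnels and cusps}

From now until the end of the section, $M$ is a surface with hyperbolic ends and
core $K$, and $\omega$ satisfies \eqref{thick} with parameters $(R,\delta)$. We
consider the compact set
\[
K'=\{z\in M:d(z,K)\le3R+1\}.
\]

\begin{lemma}\label{lem:ends}
There are $C>0$ and $\alpha\in(0,1)$ such that, for all $\Lambda>0$ and
$f\in\Ran\Pi_\Lambda$,
\[
\|f\|_{L^2(M\setminus K')}\le
C\,\|f\|_{L^2(\omega)}^\alpha\big(e^\Lambda\|f\|\big)^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
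Set
\[
w=\cosh\Big(t\sqrt{-\Delta-\tfrac14}\Big)f
=\sum_{k\ge0}\frac{t^{2k}}{(2k)!}\big(-\Delta-\tfrac14\big)^kf,
\qquad H=\int_{-1}^1w^2\,dt .
\]
Then $(\partial_t^2+\Delta+\frac14)w=0$ and $w(0,\cdot)=f$. By the spectral
theorem, $\int_MH\le2e^{2\Lambda}\|f\|^2$.

Fix an end $\mathcal E$ and view it as an open subset of $X=\Gamma\backslash\HH$.
Functions on $M$ are restricted to $\mathcal E$ and extended by zero to $X$, and
tildes denote lifts to $\HH$. The kernel
\[
N_r(z,z')=\#\{\gamma\in\Gamma:d_\HH(\tilde z,\gamma\tilde z')<r\},\qquad z,z'\in X,
\]
is symmetric and vanishes unless $z'\in B_z(r)$. For a Borel function $u\ge0$ on
$X$, unfolding gives
\begin{equation}\label{unfold}
A_ru(z):=\int_{B_{\tilde z}(r)}\tilde u=\int_XN_r(z,z')\,u(z')\,d\vol(z').
\end{equation}
As $A_r1=V(r)$, symmetry and Fubini's theorem show that
\begin{equation}\label{fubini}
\int_XA_ru=V(r)\int_Xu .
\end{equation}

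Let $z\in\mathcal E\setminus K'$. Geodesics from $z$ of length at most $3R+1$ stay
in $\mathcal E$, so up to that radius the balls around $z$ are the same in $M$
and in $X$. If $z'\in B_z(R)$, we can choose lifts with
$d_\HH(\tilde z,\tilde z')<R$, and the triangle inequality gives
\begin{equation}\label{count}
N_R(z,z')\le N_{2R}(z,z)\le N_{3R}(z,z').
\end{equation}
Consequently,
\[
A_{3R}\one_\omega(z)\ge N_{2R}(z,z)\vol(\omega\cap B_z(R))
\ge\delta N_{2R}(z,z)\vol(B_z(R))\ge\delta A_R1(z)=\delta V(R).
\]
In other words, $E=\tilde\omega\cap B_{\tilde z}(3R)$ has volume at least
$m=\delta V(R)$. Lemma \ref{lem:ball}, applied to $\tilde w$ with $r=3R$, now gives
\[
f(z)^2\le C\big(A_{3R}(\one_\omega f^2)(z)\big)^\alpha
\big(A_{3R+1}H(z)\big)^{1-\alpha},
\]
with $C$ and $\alpha$ depending only on $(R,\delta)$. We integrate over
$z\in\mathcal E\setminus K'$. By H\"older's inequality and \eqref{fubini},
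\[
\int_{\mathcal E\setminus K'}f^2\le
C\Big(\int_\omega f^2\Big)^\alpha\Big(\int_MH\Big)^{1-\alpha}.
\]
The lemma follows by summing over the finitely many ends.
\end{proof}

\subsection{The whole surface}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $f\in\Ran\Pi_\Lambda$ with $\|f\|=1$. By Lemmas \ref{lem:core} and
\ref{lem:ends},
\[
1\le Ce^{C\Lambda}\|f\|_{L^2(M\setminus K')}
\le C'e^{C'\Lambda}\|f\|_{L^2(\omega)}^\alpha .
\]
Raising this to the power $1/\alpha$ gives \eqref{spec}.
\end{proof}

\section{The spectral estimate implies thickness}\label{sec:nec}

Let $M$ now be complete, of any dimension, with Ricci curvature bounded from
below. By the Bishop--Gromov inequality (Fact \ref{f:BG}),
\begin{equation}\label{doubling}
\Theta(r):=\sup_{z\in M}\frac{\vol(B_z(r))}{\vol(B_z(1))}<\infty
\qquad\text{for every }r\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
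Fix $z\in M$; no constant below depends on it. Let
\[
u_0=\min\big(1,(2-d(z,\cdot))_+\big),\qquad u_t=e^{t\Delta}u_0 .
\]
Then $0\le u_t\le1$ by Fact \ref{f:markov}. Moreover
$\|u_0\|^2\ge\vol(B_z(1))$ and
$\|\nabla u_0\|^2\le\vol(B_z(2))\le\Theta(2)\|u_0\|^2$.

We first show that $u_1$ has some mass on $\omega$. Jensen's inequality for the
spectral measure of $u_0$ gives
$\|u_1\|\ge e^{-\|\nabla u_0\|^2/\|u_0\|^2}\|u_0\|\ge e^{-\Theta(2)}\|u_0\|$. On
the other hand, $\|u_1-\Pi_\Lambda u_1\|\le e^{-\Lambda^2}\|u_0\|$. Applying
\eqref{spec} to $\Pi_\Lambda u_1$, we get
\[
e^{-\Theta(2)}\|u_0\|\le\|u_1\|\le Ce^{C\Lambda}\|u_1\|_{L^2(\omega)}
+(1+Ce^{C\Lambda})e^{-\Lambda^2}\|u_0\| .
\]
For a large fixed $\Lambda$ the last term is absorbed on the left. Hence
$\|u_1\|^2_{L^2(\omega)}\ge2c_0\|u_0\|^2$ for some $c_0>0$.

Next we show that $u_1$ has little mass far from $z$. Let $R\ge2$ and
$\rho=\min(d(z,\cdot),R)$. Since $\rho$ is bounded and $|\nabla\rho|\le1$,
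\[
\frac12\frac{d}{dt}\|e^\rho u_t\|^2
=-\int_Me^{2\rho}\big(|\nabla u_t|^2+2u_t\nabla\rho\cdot\nabla u_t\big)
\le\|e^\rho u_t\|^2 .
\]
As $\rho\le2$ on the support of $u_0$, it follows that
$e^R\|u_1\|_{L^2(M\setminus B_z(R))}\le\|e^\rho u_1\|\le e^3\|u_0\|$.

Combining the two estimates with $0\le u_1\le1$, we obtain
\[
2c_0\|u_0\|^2\le\|u_1\|_{L^2(\omega)}^2\le\vol(\omega\cap B_z(R))+e^{6-2R}\|u_0\|^2 .
\]
Choose $R$ such that $e^{6-2R}\le c_0$. Then
\[
\vol(\omega\cap B_z(R))\ge c_0\vol(B_z(1))\ge\frac{c_0}{\Theta(R)}\vol(B_z(R)),
\]
which is \eqref{thick}.
\end{proof}

\appendix

\section{Statement of the classical facts used in the paper}\label{app}

The first two facts enter Lemma \ref{lem:ball}. They are the Cauchy estimates
for harmonic functions, and the sub-mean value inequality for $\log|G|$
transported from the disc to a strip.

\begin{fact}[{\cite[Section 2.2, Theorem 7]{Eva}}]\label{f:harm}
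For each $\rho>0$ there is $C>0$ such that, if $W$ is harmonic in the Euclidean
ball $B_p(\rho)\subset\R^3$, then
$|\partial^\beta W(p)|\le C^{|\beta|+1}|\beta|!\,\|W\|_{L^2(B_p(\rho))}$ for every
multi-index $\beta$.
\end{fact}

\begin{fact}[{\cite[Chapter V, Lemma 4.2]{SW}}]\label{f:strip}
If $G$ is holomorphic near the strip $0\le\operatorname{Im}\zeta\le2\eps$ and
$|G|\le1$ on it, then
\[
\log|G(i\eps)|\le\int_\R\frac{\log|G(\xi)|}{4\eps\cosh(\frac{\pi\xi}{2\eps})}\,d\xi .
\]
\end{fact}

Here the contribution of the upper side of the strip, which is non-positive, has
been dropped. The next fact enters Lemma \ref{lem:core}.

\begin{fact}[{\cite[\S6]{MilnorMorse}, \cite[\S4]{MilnorTop}}]\label{f:morse}
Every smooth manifold carries a Morse function. If $O$ is a connected manifold
of dimension at least $2$, any finite subset of $O$ can be mapped into any
non-empty open subset by a compactly supported diffeomorphism of $O$.
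\end{fact}

For the second assertion, one pushes the points one at a time along arcs which
avoid the others. The last two facts enter Section \ref{sec:nec}.

\begin{fact}[{\cite[Theorem 4.19]{GHL}}]\label{f:BG}
Let $M$ be complete, of dimension $n$, with $\mathrm{Ric}\ge-(n-1)\kappa g$ and
$\kappa>0$. For $r\ge1$, the ratio $\vol(B_z(r))/\vol(B_z(1))$ is at most its value
in the $n$-dimensional hyperbolic space of curvature $-\kappa$.
\end{fact}

\begin{fact}[{\cite[Chapter 5]{Gri}}]\label{f:markov}
If $u\in L^2(M)$ and $0\le u\le1$, then $0\le e^{t\Delta}u\le1$ for all $t\ge0$.
\end{fact}

\end{document}
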